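\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\qb{\overline{\mathbb{Q}}}

\begin{document}

\title[Height growth along orbits]{Height growth along orbits of cohomologically hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa and Wang showed that heights grow at exponential rate at least $\delta_p/\delta_{p-1}$ along a generic orbit of a $p$-cohomologically hyperbolic map over $\qb$. We strengthen the conclusion and weaken the hypothesis. First, the same bound holds for the values of every non-constant rational function on the orbit, outside a set of times of Banach density zero, and in this form the bound is optimal. If the expanding cohomological Lyapunov multipliers are distinct, then no exceptional set is needed, and the ratio of consecutive heights converges. Second, for a Zariski dense orbit, genericity may be replaced by a condition on one closed subset. For birational maps of threefolds, Zariski density alone suffices.
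\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a smooth projective variety of dimension $N\geq1$ over $\qb$. Choose a very ample divisor $H$ on $X$ and a Weil height $h=h_H\geq 1$. The degrees and the dynamical degrees of $f$ are
\[
\deg_k(f^n)=\big((f^n)^*(H^k)\cdot H^{N-k}\big),\qquad \delta_k=\lim_{n\to\infty}\deg_k(f^n)^{1/n}.
\]
Let $I(f)$ be the indeterminacy locus, and let $X_f(\qb)$ be the set of points $x$ whose successive images $x_n=f^n(x)$ all lie outside $I(f)$. For such a point we put
\[
\underline\alpha_f(x)=\liminf_{n\to\infty}h(x_n)^{1/n},\qquad \overline\alpha_f(x)=\limsup_{n\to\infty}h(x_n)^{1/n}.
\]
When the two agree, their common value is the arithmetic degree $\alpha_f(x)$. The orbit $\OO_f(x)=\{x_n\}_{n\geq0}$ is \emph{generic} if each proper closed subset of $X$ contains $x_n$ for only finitely many $n$.

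We consider two questions about cohomologically hyperbolic maps.
\begin{itemize}
\item How fast, and how regularly, does the height of a single coordinate of $x_n$ grow?
\item What can be proved for orbits which are Zariski dense but are not known to be generic?
\end{itemize}

\subsection{Cohomologically hyperbolic maps}

Following Xie \cite{Xi24}, we consider the \emph{cohomological Lyapunov multipliers}, or \emph{multipliers} for short,
\[
\mu_i=\delta_i/\delta_{i-1}\qquad(1\leq i\leq N).
\]
The dynamical degrees are log concave, so $\mu_1\geq\dots\geq\mu_N>0$. We set $\mu_{N+1}=0$. A multiplier is \emph{simple} if it occurs only once among $\mu_1,\dots,\mu_N$.

\begin{definition}
Let $1\leq p\leq N$. The map $f$ is \emph{$p$-cohomologically hyperbolic} if $\mu_p>1>\mu_{p+1}$, that is, if $\delta_p>\delta_i$ for every $i\neq p$.
\end{definition}

\subsection{Kawaguchi--Silverman conjecture}

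Kawaguchi and Silverman \cite{KS16} conjectured that $\alpha_f(x)=\delta_1$ whenever $\OO_f(x)$ is Zariski dense. The inequality $\overline\alpha_f(x)\leq\delta_1$ is due to Matsuzawa \cite{Ma20}, and Hu and Song \cite{HS26} have recently sharpened it. Our starting point is the following lower bound, which is the first part of the main theorem of \cite{MW24}.

\begin{theorem}[Matsuzawa--Wang]\label{thm:MW}
If $f$ is $p$-cohomologically hyperbolic and $x\in X_f(\qb)$ has generic orbit, then $\underline\alpha_f(x)\geq\mu_p$.
\end{theorem}

Using the recursive inequalities of \cite{Xi24}, Matsuzawa \cite{Ma24} later proved that the arithmetic degree of a generic orbit exists and is a multiplier. Song, Xie and Yang \cite{SXY25} showed that it is a multiplier for Zariski dense orbits of morphisms. The second part of the main theorem of \cite{MW24} produces points of large arithmetic degree. It was improved by Matsuzawa and Xie \cite{MX25}, and we do not discuss it here.

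The dynamical Mordell--Lang conjecture predicts that every Zariski dense orbit is generic. It is known for \'etale endomorphisms of quasi-projective varieties \cite{BGT10}. Without it, Theorem \ref{thm:MW} has been extended to Zariski dense orbits on surfaces \cite{MW24,Xi24}. When $p=N$, it has also been extended to Zariski dense orbits which meet each closed subset of codimension at least two in a finite set \cite[Section 5]{MW24}.

These results concern the height of the point $x_n$. The height of the number $\varphi(x_n)$, for a non-constant rational function $\varphi$, is the subject of the height gap conjectures \cite{BGS21}. For Zariski dense orbits of arbitrary maps, Bell, Hu and Satriano \cite{BHS20} proved that it infinitely often exceeds a positive multiple of $\log n$.

\subsection{Main theorems}

We also write $h$ for the absolute logarithmic height of an algebraic number. Our first theorem has the hypotheses of Theorem \ref{thm:MW} and applies to every coordinate separately.

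\begin{mainthm}\label{thm:A}
Let $f$ be $p$-cohomologically hyperbolic, let $x\in X_f(\qb)$ have generic orbit, and let $\varphi$ be a non-constant rational function on $X$.

\smallskip $(1)$ For every $\rho\in(1,\mu_p)$, the set of $n$ with $h(\varphi(x_n))\leq\rho^n$ has upper Banach density zero.

\smallskip $(2)$ If $\mu_1>\dots>\mu_p$, then this set is finite. More precisely, there is $i\in\{1,\dots,p\}$ such that
\[
\lim_{n\to\infty}\frac{h(\varphi(x_{n+1}))}{h(\varphi(x_n))}=\mu_i .
\]
\end{mainthm}

The constant $\mu_p$ cannot be improved, and every $i\leq p$ can occur. The limit in (2) may fail to exist when two multipliers coincide. See Section \ref{sec:examples}.

Part (2) rests on the next theorem, which does not require cohomological hyperbolicity. By a \emph{model} of $X$ we mean a smooth projective variety with a birational morphism to $X$. For a divisor $D$ on a model, $D_n$ denotes its pull-back by $f^n$ to a sufficiently high model. In particular $H_0$ is the pull-back of $H$.

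\begin{mainthm}\label{thm:B}
Let $x\in X_f(\qb)$ have generic orbit, and assume that $\alpha_f(x)$ is a simple multiplier $\mu_i$. Then $h(x_{k+1})/h(x_k)$ converges to $\mu_i$. Moreover, for every divisor $D$ on every model of $X$, the following limits exist and are equal:
\[
\lim_{k\to\infty}\frac{h_D(x_k)}{h(x_k)}
=\lim_{n\to\infty}\frac{(H_{2n}^{i-1}\cdot D_n\cdot H_0^{N-i})}{(H_{2n}^{i-1}\cdot H_n\cdot H_0^{N-i})}.
\]
\end{mainthm}

Thus the limiting proportions of all heights depend on the orbit only through the index $i$. We now turn to orbits which are not assumed to be generic.

\begin{mainthm}\label{thm:C}
Let $f$ be $p$-cohomologically hyperbolic, and let $x\in X_f(\qb)$ have Zariski dense orbit.

\smallskip $(1)$ There is a proper closed subset $B\subset X$, independent of $x$, with the following property. If $\OO_f(x)\cap B$ is finite, then $\alpha_f(x)$ exists and belongs to $\{\mu_1,\dots,\mu_p\}$.

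\smallskip $(2)$ Assume that $p=N-1$ and $\delta_N<\mu_p$. Then there is a closed subset $B'\subset X$ of codimension at least three, independent of $x$, such that
\[
\underline\alpha_f(x)\geq\mu_p
\]
whenever $\OO_f(x)\cap B'$ is finite. The same inequality holds whenever $f$ is quasi-finite at $x_n$ for all large $n$.
\end{mainthm}

The inequality $\delta_N<\mu_p$ is automatic for birational maps. This leads to statements with no hypothesis on the orbit beyond Zariski density.

\begin{mainthm}\label{thm:D}
Let $f$ be a $p$-cohomologically hyperbolic birational map. Assume that
\begin{itemize}
\item $N=3$, or
\item $p=N-1$ and $f$ preserves a non-zero rational $N$-form up to a scalar.
\end{itemize}
Then $\underline\alpha_f(x)\geq\delta_p/\delta_{p-1}$ for every $x\in X_f(\qb)$ with Zariski dense orbit.
\end{mainthm}

\begin{remark}
These results fall short of the Kawaguchi--Silverman conjecture for cohomologically hyperbolic maps. We cannot exclude the values $\mu_2,\dots,\mu_p$ for $\alpha_f(x)$, and we cannot take $B=\emptyset$ in general. We also do not know whether the set in Theorem \ref{thm:A}(1) is always finite.
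\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on intersection numbers, dynamical degrees and heights. The height inequalities we need are established in Section \ref{sec:aux}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:generic}, which ends with examples. Section \ref{sec:dense} contains the proofs of Theorems \ref{thm:C} and \ref{thm:D}.

\subsection*{Convention}
\begin{itemize}
\item Varieties are irreducible, reduced and defined over $\qb$. Points are $\qb$-points unless we say otherwise.
\item Divisors are $\RR$-Cartier. Intersection numbers of the divisors $D_n$ are computed on any model on which they are all defined.
\item A dense open subset of $X$ is identified with an open subset of a given model. For a generic orbit, $h_D(x_n)$ and $\varphi(x_n)$ are therefore defined for all large $n$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

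\subsection{Intersection numbers}

Let $P$ and $R$ be nef divisors on a projective variety of dimension $e\geq1$. Siu's criterion \cite[Theorem 2.2.15]{La04} says that
\begin{equation}\label{eq:siu}
(P^e)>e\,(P^{e-1}\cdot R)\quad\Longrightarrow\quad P-R\text{ is big}.
\end{equation}
The next two lemmas are well known.

\begin{lemma}\label{lem:three}
Let $D,E,F$ be nef divisors on a projective variety of dimension $N\geq2$, and let $\Theta$ be a product of $N-2$ nef divisors. Then
\[
(D^2\cdot\Theta)(E\cdot F\cdot\Theta)\leq 2\,(D\cdot E\cdot\Theta)(D\cdot F\cdot\Theta).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that all the divisors are ample $\QQ$-divisors. Cutting by general members of multiples of the factors of $\Theta$ reduces us to a surface. There $tD-E$ is big for $t>2(D\cdot E)/(D^2)$ by \eqref{eq:siu}. Now intersect with $F$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 3.3]{JSXZ24}}]\label{lem:bezout}
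Let $D$ be a nef Cartier divisor on a projective variety $Y$. Let $F$ be an irreducible component, of codimension $c$, of an intersection of members of $|D|$. Then $(F\cdot\Theta)\leq(D^c\cdot\Theta)$ for every product $\Theta$ of $\dim F$ nef divisors.
\end{lemma}

\begin{proof}
Put $Y_0=Y$. If $Y_k\supsetneq F$ is irreducible, one of the given members does not contain $Y_k$. Let $Y_{k+1}\supset F$ be a component of its intersection with $Y_k$. Then $Y_c=F$, and $(Y_{k+1}\cdot D^{c-k-1}\cdot\Theta)\leq(Y_k\cdot D^{c-k}\cdot\Theta)$ for each $k<c$.
\end{proof}

We apply this together with the fact that a subvariety of $X$ of $H$-degree at most $d$ is, as a set, an intersection of members of $|dH|$.

\subsection{Dynamical degrees}

We refer to \cite{Da20,Tr20} for the basic theory. Suppose that $\pi\colon X\dashrightarrow Y$ is dominant and $\pi\circ f^q=g\circ\pi$ for a rational self-map $g$ of $Y$. The product formula proved in these papers is equivalent to the following statement (see \cite[Theorem 2.1]{GY26}): the multipliers of $g$ and the relative multipliers together form the multiset of multipliers of $f^q$. In particular,
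\begin{equation}\label{eq:product}
\text{the multipliers of $g$ form a submultiset of }\{\mu_1^q,\dots,\mu_N^q\}.
\end{equation}

For $0\leq a\leq s\leq N$, consider the positive integers
\[
m_n(a,s)=(H_{2n}^a\cdot H_n^{s-a}\cdot H_0^{N-s}).
\]
Such mixed degrees were estimated by Xie \cite[Section 3]{Xi24}. We give a short proof of the case we need.

\begin{lemma}\label{lem:mixed}
We have $m_n(a,s)=(\delta_a\delta_s)^ne^{o(n)}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By the projection formula,
\[
m_n(0,s)=\deg_s(f^n),\quad m_n(s,s)=\deg_s(f^{2n}),\quad m_n(a,N)=\delta_N^n\deg_a(f^n).
\]
For $a<s<N$, Lemma \ref{lem:three} with $(D,E,F)=(H_n,H_{2n},H_0)$ and $\Theta=H_{2n}^a\cdot H_n^{s-a-1}\cdot H_0^{N-s-1}$ gives
\[
\frac{m_n(a+1,s)}{m_n(a,s)}\leq2\,\frac{m_n(a+1,s+1)}{m_n(a,s+1)}.
\]
Iterating up to $s=N$, we get $m_n(a+1,s)/m_n(a,s)\leq\mu_{a+1}^ne^{o(n)}$ for all $a<s\leq N$. The product of the left-hand sides over $0\leq a<s$ is $\deg_s(f^{2n})/\deg_s(f^n)=(\mu_1\cdots\mu_s)^ne^{o(n)}$. Hence each of these inequalities is an equality up to a factor $e^{o(n)}$, and the lemma follows.
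\end{proof}

\subsection{Heights along orbits}

A height attached to a big divisor on a projective variety is bounded below on a dense open subset. An orbit is defined over a single number field, so $h(x_n)\to\infty$ along every infinite orbit by Northcott's theorem. We use these two facts without further mention.

\begin{lemma}\label{lem:step}
$(1)$ There is $C_1$ such that $h(f(z))\leq C_1h(z)$ for all $z\notin I(f)$.

\smallskip $(2)$ Let $V\not\subset I(f)$ be a subvariety such that $f|_V$ is generically finite onto its image. Then there is $\kappa>0$ such that $h(f(z))\geq\kappa h(z)$ on a dense open subset of $V$.
\end{lemma}

\begin{proof}
Let $V\not\subset I(f)$ be a subvariety of positive dimension. On the graph of $f|_V$, the divisor $cH_0-H_1$ is big for large $c$. So is $cH_1-H_0$ if $f|_V$ is generically finite. Since $h\geq1$, this gives (2), and it gives (1) by Noetherian induction. The case of a point is trivial.
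\end{proof}

The following use of the weak dynamical Mordell--Lang theorem comes from \cite[Section 5]{MW24} and \cite{Xi24}.

\begin{lemma}\label{lem:patch}
Let $x\in X_f(\qb)$ have Zariski dense orbit, let $Z\subsetneq X$ be closed, and let $\beta,c,\kappa>0$.

\smallskip $(1)$ Assume that $h(x_{n+1})\geq\kappa h(x_n)$ for all large $n$, and that $h(x_b)\geq c\beta^{b-a}h(x_a)$ for all large $a\leq b$ with $x_a,\dots,x_b\notin Z$. Then $\underline\alpha_f(x)\geq\beta$.

\smallskip $(2)$ Assume that $h(x_b)\leq c\beta^{b-a}h(x_a)$ for all large $a\leq b$ with $x_a,\dots,x_b\notin Z$. Then $\overline\alpha_f(x)\leq\beta$.
\end{lemma}

\begin{proof}
By \cite[Corollary 1.5]{BGT15}, the set $\{n:x_n\in Z\}$ is the union of finitely many arithmetic progressions and a set of density zero. It contains no infinite progression, because the orbit is Zariski dense. Hence the first $n$ steps of the orbit split into $o(n)$ segments outside $Z$ and $o(n)$ single steps. Multiply the corresponding inequalities, using Lemma \ref{lem:step}(1) for the single steps in (2).
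\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Bigness}

We call an interval $[\beta',\beta]$ with $0<\beta'<\beta$ a \emph{gap} if it contains no multiplier. For a fixed index $i$ and a divisor $D$ on a model, we put
\[
\gamma_n(D)=\frac{(H_{2n}^{i-1}\cdot D_n\cdot H_0^{N-i})}{m_n(i-1,i)}.
\]
This is linear in $D$, and $\gamma_n(H)=1$.

Part (1) of the next proposition is a form of the recursive inequalities of \cite{MW24,Xi24}. Part (2) is the key to Theorem \ref{thm:B}. Perturbing a divisor and applying Siu's criterion is an idea taken from the equidistribution theorems of \cite{SUZ97,Yu08}.

\begin{proposition}\label{prop:big}
Let $0<\beta'<\beta$, neither of them a multiplier, and put
\[
A^{(n)}=\beta^{-n}H_{2n}+(\beta')^nH_0 .
\]

$(1)$ If $[\beta',\beta]$ is a gap, then $A^{(n)}-3H_n$ is big for all large $n$.

\smallskip $(2)$ Assume that $\mu_i$ is simple and is the only multiplier in $[\beta',\beta]$. Let $D,E$ be nef divisors on a model, and let $\eta>0$. Then the sequence $\gamma_n(D)$ is non-negative and bounded. Moreover $A^{(n)}+D_n-E_n$ is big for every large $n$ such that $\gamma_n(D)\geq\gamma_n(E)+\eta$.
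\end{proposition}

\begin{proof}
For $0\leq a\leq s\leq N$, Lemma \ref{lem:mixed} gives
\[
T_n(a,s):=\beta^{-na}(\beta')^{n(N-s)}m_n(a,s)
=(\beta')^{nN}\Big(\frac{\delta_a}{\beta^a}\Big)^n\Big(\frac{\delta_s}{(\beta')^s}\Big)^ne^{o(n)}.
\]
The sequence $\delta_a/\beta^a$ attains its maximum only at $a^*=\#\{j:\mu_j>\beta\}$. Likewise $\delta_s/(\beta')^s$ attains its maximum only at $s^*=\#\{j:\mu_j>\beta'\}$. Therefore
\begin{equation}\label{eq:dominant}
T_n(a,s)=o(T_n(a^*,s^*))\qquad\text{for }(a,s)\neq(a^*,s^*).
\end{equation}

(1) Here $a^*=s^*$. We have $((A^{(n)})^N)\geq T_n(a^*,a^*)$, while
\[
((A^{(n)})^{N-1}\cdot H_n)=\sum_{a=0}^{N-1}\binom{N-1}{a}T_n(a,a+1)=o(T_n(a^*,a^*)).
\]
We conclude by \eqref{eq:siu}.

(2) Here $(a^*,s^*)=(i-1,i)$. Choose $c$ such that $cH-D$ and $cH-E$ are big on the given model. Then $cH_n-D_n$ and $cH_n-E_n$ are big for all $n$. So an intersection number of nef divisors does not decrease when a factor $D_n$ or $E_n$ is replaced by $cH_n$. In particular $0\leq\gamma_n(D)\leq c$. Expand
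\[
\Delta_n=\big((A^{(n)}+D_n)^N\big)-N\big((A^{(n)}+D_n)^{N-1}\cdot E_n\big).
\]
A term with $a$ factors $H_{2n}$ and $N-s$ factors $H_0$ is $O(T_n(a,s))$. Collecting the terms with $(a,s)=(i-1,i)$ and using \eqref{eq:dominant} for the others, we find
\[
\Delta_n=N\binom{N-1}{i-1}\,T_n(i-1,i)\,\big(\gamma_n(D)-\gamma_n(E)+o(1)\big).
\]
We conclude again by \eqref{eq:siu}.
\end{proof}

\subsection{Orbit segments outside a closed subset}

\begin{lemma}\label{lem:turn}
For every gap $[\beta',\beta]$ there are a proper closed subset $Z\subset X$ and constants $C\geq1$ and $h_*$ with the following properties.

\smallskip $(1)$ At every $z\notin Z$, the map $f$ is defined and \'etale, and $C^{-1}h(z)\leq h(f(z))\leq Ch(z)$.

\smallskip $(2)$ Let $z_k=f^k(z_0)$, $0\leq k\leq l$, be points outside $Z$ of height at least $h_*$. We allow $l=\infty$. Then there is $v$ with $0\leq v\leq l$ such that, for integers $a,b$,
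\begin{align*}
h(z_b)&\leq C(\beta')^{b-a}h(z_a)&&\text{if }0\leq a\leq b\leq v,\\
h(z_b)&\geq C^{-1}\beta^{b-a}h(z_a)&&\text{if }v\leq a\leq b\leq l.
\end{align*}
\end{lemma}

\begin{proof}
Fix $m$ such that $A^{(m)}-3H_m$ is big. By Lemma \ref{lem:step}, we can choose $Z$, $C$ and $h_*$ so that (1) holds and
\[
3h(f^m(z))\leq\beta^{-m}h(f^{2m}(z))+(\beta')^mh(z)+h_*\qquad(z\notin Z).
\]
Put $r_k=h(z_{(k+1)m})/h(z_{km})$ for $(k+1)m\leq l$. For $k\geq1$ we obtain
\[
2\leq\beta^{-m}r_k+(\beta')^m/r_{k-1}.
\]
So $r_{k-1}>(\beta')^m$ implies $r_k>\beta^m$. Let $k_0$ be the first index with $r_{k_0}>(\beta')^m$, and put $v=k_0m$. If there is no such index, put $v=l$. Then $r_k\leq(\beta')^m$ for $k<k_0$ and $r_k>\beta^m$ for $k>k_0$. In either inequality of (2), these bounds account for all but at most $3m$ of the steps from $a$ to $b$. We estimate the remaining steps by (1) and enlarge $C$.
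\end{proof}

A sequence as in (2) will be called a \emph{run}, and $v$ its \emph{turning point}. By (1), if $v\leq J$, then the second inequality of (2) holds on the whole run, with a constant depending also on $J$. Similarly, if $l$ is finite and $l-v\leq J$, then the first inequality holds on the whole run.

The following is Matsuzawa's theorem \cite{Ma24}, in the uniform form that we need.

\begin{lemma}\label{lem:rate}
Let $x\in X_f(\qb)$ have generic orbit. Then $\alpha_f(x)$ exists and is a multiplier. If $0<\beta_-<\alpha_f(x)<\beta_+$, there is $C$ such that
\begin{equation}\label{eq:rate}
C^{-1}\beta_-^{b-a}\leq\frac{h(x_b)}{h(x_a)}\leq C\beta_+^{b-a}\qquad\text{for all large }a\leq b.
\end{equation}
\end{lemma}

\begin{proof}
For every gap $[\beta',\beta]$, a tail of the orbit is an infinite run. If its turning point is infinite, then $\overline\alpha_f(x)\leq\beta'$. Otherwise $\underline\alpha_f(x)\geq\beta$. If the first assertion were false, there would be a gap with $\beta'<\overline\alpha_f(x)$ and $\underline\alpha_f(x)<\beta$, which is impossible. For a gap inside $(\beta_-,\alpha_f(x))$ the turning point must be finite, and for a gap inside $(\alpha_f(x),\beta_+)$ it must be infinite. This gives \eqref{eq:rate}.
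\end{proof}

\subsection{Orbit segments which begin or end on a subvariety}

Let $U_j$ be the open set of points $z$ such that $f$ is defined and \'etale at $z,f(z),\dots,f^{j-1}(z)$. The degree estimates below are those used for invariant subvarieties in \cite{JSXZ24} and \cite[Section 2]{MW24}. We apply them to subvarieties which move.

\begin{lemma}\label{lem:back}
Let $W\subset X$ be a subvariety, and let $\phi\colon W\dashrightarrow T$ be a dominant rational map to a projective variety, with $r=\dim W-\dim T\geq1$. Let $h_L\geq1$ be a height attached to an ample divisor $L$ on $T$, and let $\rho>\delta_{N-r+1}$. For every large $j$ there are $t>0$ and a dense open subset $W^\circ\subset W$ such that
\[
h(w)\leq\rho^jh(z)+t\,h_L(\phi(w))
\]
whenever $z\in U_j$ and $w=f^j(z)\in W^\circ$.
\end{lemma}

\begin{proof}
Let $d$ bound the $H$-degrees of the components of the general fibres of $\phi$. Take $j$ so large that
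\begin{equation}\label{eq:jlarge}
\rho^j>r\,d^{N-r}\deg_{N-r+1}(f^j).
\end{equation}
The preimage of $W$ in $U_j$ has finitely many components. As we may shrink $W^\circ$, it suffices to treat one component $W'$ which dominates $W$. It has dimension $e=\dim W$. Let $\widetilde X$ be a model which resolves $f^j$ and is isomorphic to $X$ over $U_j$. Let $\widetilde W$ be a projective variety birational to $W'$ on which the maps to $\widetilde X$ and to $T$ are morphisms.

A component $F'$ of a general fibre of $\widetilde W\to T$ is birational to an $r$-dimensional subvariety of $\widetilde X$ which meets $U_j$. Its image $F$ under $f^j$ is the closure of a component of a general fibre of $\phi$, so $F$ is an intersection of members of $|dH|$. Since $f^j$ is quasi-finite on $U_j$, the image of $F'$ in $\widetilde X$ is a component of the intersection of their pull-backs. By Lemma \ref{lem:bezout},
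\[
(F'\cdot H_j\cdot H_0^{r-1})\leq d^{N-r}\deg_{N-r+1}(f^j).
\]
On the other hand $(F'\cdot H_0^r)\geq1$. Put $P=\rho^jH_0$. By \eqref{eq:jlarge},
\begin{equation}\label{eq:fibre}
(F'\cdot P^r)>r\,(F'\cdot P^{r-1}\cdot H_j).
\end{equation}

On $\widetilde W$, the expression $((P+tL)^e)-e((P+tL)^{e-1}\cdot H_j)$ is a polynomial in $t$ of degree at most $e-r$. Its coefficient of $t^{e-r}$ is
\[
\binom er\Big((L^{e-r}\cdot P^r)-r\,(L^{e-r}\cdot P^{r-1}\cdot H_j)\Big),
\]
which is positive by \eqref{eq:fibre}. Hence $P+tL-H_j$ is big for large $t$. After we increase $t$ to absorb an additive constant, the desired inequality holds outside a proper closed subset of $\widetilde W$. The image of that subset is not dense in $W$.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $N\geq2$, let $Y\subsetneq X$ be closed, and let $j_1\geq1$.

\smallskip $(1)$ If $\rho>\max\{\delta_0,\dots,\delta_{N-2}\}$, there are $J$ and $t$ with the following property. For each $y\in Y\cap U_J$ there is $j\in[j_1,J]$ such that $h(y)\leq\rho^jh(f^j(y))+t$.

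\smallskip $(2)$ If $\rho>\max\{\delta_2,\dots,\delta_N\}$, there are $J$ and $t$ with the following property. For each $y\in Y$ there is $j\in[j_1,J]$ such that $h(y)\leq\rho^jh(z)+t$ for all $z\in U_j$ with $f^j(z)=y$.
\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to find, for each subvariety $W\subset Y$, numbers $j\geq j_1$ and $t$ which work on a dense open subset of $W$. This is trivial for a point, so let $1\leq e=\dim W\leq N-1$. For (2), apply Lemma \ref{lem:back} with $T$ a point.

For (1), let $d$ be the $H$-degree of $W$, and take $j\geq j_1$ with $\rho^j>e\,d^{N-e}\deg_{e-1}(f^j)$. We may assume that $W$ meets $U_j$. Let $\widetilde W$ be its strict transform in a model which resolves $f^j$ and is isomorphic to $X$ over $U_j$. Then $(\widetilde W\cdot H_j^e)\geq1$, and Lemma \ref{lem:bezout} applied to $dH_0$ gives
\[
(\widetilde W\cdot H_j^{e-1}\cdot H_0)\leq d^{N-e}\deg_{e-1}(f^j).
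\]
By \eqref{eq:siu}, the divisor $\rho^jH_j-H_0$ is big on $\widetilde W$.
\end{proof}

\section{Proofs of main theorems for generic orbits}\label{sec:generic}

\subsection{Ratios of heights}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By linearity we may assume that $D$ is ample. Choose
\[
0<\beta'<\beta_-<\mu_i<\beta_+<\beta
\]
so that $\mu_i$ is the only multiplier in $[\beta',\beta]$. Let $C$ be as in \eqref{eq:rate}, and put
\[
\varepsilon_n=C(\beta_+/\beta)^n+C(\beta'/\beta_-)^n .
\]
Then $\varepsilon_n\to0$. For fixed $n$ and all large $k$, we have
\begin{equation}\label{eq:small}
\beta^{-n}h(x_{k+n})+(\beta')^nh(x_{k-n})\leq\varepsilon_nh(x_k).
\end{equation}

Let $\gamma\geq0$ be a limit point of the bounded sequence $\gamma_n(D)$, and let $t>\gamma$. By Proposition \ref{prop:big}(2), the divisor $A^{(n)}+tH_n-D_n$ is big for infinitely many $n$. Fix such an $n$. Since the orbit is generic, the height of $x_{k-n}$ with respect to this divisor is bounded below as $k\to\infty$. Together with \eqref{eq:small}, this gives
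\[
h_D(x_k)\leq(t+\varepsilon_n)h(x_k)+O(1).
\]
We divide by $h(x_k)$ and let first $k\to\infty$, then $n\to\infty$, and finally $t\to\gamma$. The result is $\limsup_kh_D(x_k)/h(x_k)\leq\gamma$.

If $0<t<\gamma$, then $A^{(n)}+D_n-tH_n$ is big for infinitely many $n$. The same argument gives $\liminf_kh_D(x_k)/h(x_k)\geq\gamma$. This also holds when $\gamma=0$, because $D$ is ample. Thus $h_D(x_k)/h(x_k)$ converges to $\gamma$. As $\gamma$ was an arbitrary limit point, $\gamma_n(D)$ converges to the same number.

Taking $D=H_1$, we see that $h(x_{k+1})/h(x_k)$ converges. Its limit must be $\lim_kh(x_k)^{1/k}=\mu_i$.
\end{proof}

\subsection{Heights of rational functions}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $q\geq1$, we first construct a factor of $f^q$. Put $\varphi_j=\varphi\circ f^{qj}$. Let $s$ be the least index such that $\varphi_s$ is algebraic over $\qb(\varphi_0,\dots,\varphi_{s-1})$, so that $1\leq s\leq N$. The algebraic closure of this field in $\qb(X)$ is finitely generated and stable under $(f^q)^*$. It is the function field of a smooth projective variety $Y$. We obtain dominant rational maps $\pi\colon X\dashrightarrow Y$ and $g\colon Y\dashrightarrow Y$ with $\pi\circ f^q=g\circ\pi$.

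For large $n$, the point $y_n=\pi(x_n)$ is defined, $g$ is defined at $y_n$, and $g(y_n)=y_{n+q}$. The $g$-orbit of $y_n$ is generic. Let $h_Y\geq1$ be an ample height on $Y$. By Lemma \ref{lem:rate} and \eqref{eq:product}, we have $\alpha_g(y_n)=\mu_i^q$ for some $i$. Since $\alpha_g(y_n)\geq1$, we must have $i\leq p$. Applying this to each residue class modulo $q$, we get
\begin{equation}\label{eq:factor}
\liminf_{n\to\infty}h_Y(y_n)^{1/n}\geq\mu_p.
\end{equation}
The map $(\varphi_0,\dots,\varphi_{s-1})\colon Y\dashrightarrow(\PP^1)^s$ is generically finite, so it pulls an ample divisor back to a big divisor on a model of $Y$. Hence there is $C$ such that, for all large $n$,
\begin{equation}\label{eq:window}
h_Y(y_n)\leq C\sum_{j=0}^{s-1}h(\varphi(x_{n+qj}))+C .
\end{equation}

(1) Suppose that the set $S$ in question has upper Banach density greater than some $\eta>0$. By Szemer\'edi's theorem \cite{Sz75}, there is $l$ such that any $\eta l$ or more of $l$ consecutive integers include an arithmetic progression of length $N+1$. Infinitely many intervals of length $l$ contain at least $\eta l$ elements of $S$. Hence there is a single $q\in[1,l]$ such that $n,n+q,\dots,n+Nq\in S$ for infinitely many $n$. For this $q$ and these $n$, inequality \eqref{eq:window} gives $h_Y(y_n)=O(\rho^n)$. This contradicts \eqref{eq:factor}.

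(2) Take $q=1$. The number $\alpha_g(y_n)=\mu_i$ is a simple multiplier of $f$. By \eqref{eq:product} it is a simple multiplier of $g$. We apply Theorem \ref{thm:B} to $g$, with $D$ the pull-back of a point by $\varphi$ on a model of $Y$. It shows that
\[
\frac{h_Y(y_{n+1})}{h_Y(y_n)}\longrightarrow\mu_i,\qquad\frac{h(\varphi(x_n))}{h_Y(y_n)}\longrightarrow\gamma
\]
for some $\gamma\geq0$. Dividing \eqref{eq:window} by $h_Y(y_n)$, we obtain $1\leq C\gamma\sum_{j<s}\mu_i^j$. So $\gamma>0$, and the assertion follows.
\end{proof}

\subsection{Examples}\label{sec:examples}

In each example $f$ restricts to an \'etale endomorphism of a torus or of an affine space. Zariski dense orbits in this open set are generic by \cite{BGT10}.

\begin{example}
Let $f(u_1,\dots,u_p)=(u_1^{d_1},\dots,u_p^{d_p})$ with $d_1>\dots>d_p\geq2$, so that $\mu_i=d_i$. The point $x=(2,\dots,2)$ has Zariski dense orbit, since distinct monomials have different orders of magnitude along it. For $\varphi=u_i$ we have $h(\varphi(x_n))=d_i^n\log2$. So the bound in Theorem \ref{thm:A} is optimal, and every $i\leq p$ occurs.
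\end{example}

\begin{example}
Let $f(u,v)=(v,u^2)$, so that $\mu_1=\mu_2=\sqrt2$. The point $x=(2,3)$ has Zariski dense orbit for the same reason. For $\varphi=u$, the ratio $h(\varphi(x_{n+1}))/h(\varphi(x_n))$ alternates between $\log3/\log2$ and $2\log2/\log3$. So the limit in Theorem \ref{thm:A}(2) need not exist when a multiplier is repeated.
\end{example}

\begin{example}
The automorphism $f(u,v,w)=(uv+w,\,v^2+u,\,v)$ of $\mathbb A^3$ has $\delta_1=2$ and $\delta_2=3$ (see \cite[Section 4.3]{MW24}). Its multipliers are $2$, $3/2$ and $1/3$. Along any Zariski dense orbit, the ratio of consecutive heights of any non-constant rational function converges to $2$ or to $3/2$.
\end{example}

\section{Zariski dense orbits}\label{sec:dense}

\subsection{One closed subset suffices}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Choose one gap in each connected component of $(0,\infty)\setminus\{\mu_1,\dots,\mu_N\}$. In the component containing $1$, choose it with $\beta'<1$. Let $B$ be the union of the closed sets which Lemma \ref{lem:turn} attaches to these gaps.

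Assume that $\OO_f(x)\cap B$ is finite. Then a tail of the orbit is an infinite run for each chosen gap. Its turning point is finite for the component containing $1$, because $h\geq1$. It is infinite for the unbounded component, because $\overline\alpha_f(x)\leq\mu_1$ by \cite{Ma20}. So there is a multiplier $\mu>1$ such that the turning point is finite for the component $G_-$ just below $\mu$ and infinite for the component $G_+$ just above $\mu$. In other words, \eqref{eq:rate} holds for some $\beta_-\in G_-$ and $\beta_+\in G_+$.

Now take any gap $[\beta',\beta]\subset G_-$ with $\beta'<\beta_-$. Consider a run $x_a,\dots,x_b$ for this gap, with $a$ large and with turning point $v$. Comparing Lemma \ref{lem:turn} with \eqref{eq:rate}, we see that $(\beta_-/\beta')^v$ is bounded independently of the run. So $v$ is bounded, and Lemma \ref{lem:patch}(1) gives $\underline\alpha_f(x)\geq\beta$. Letting $\beta\to\mu$, we get $\underline\alpha_f(x)\geq\mu$.

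Similarly, take any gap $[\beta',\beta]\subset G_+$ with $\beta>\beta_+$. For a late run of finite length $l$, the number $(\beta/\beta_+)^{l-v}$ is bounded. So $l-v$ is bounded, and Lemma \ref{lem:patch}(2) gives $\overline\alpha_f(x)\leq\beta'$. Letting $\beta'\to\mu$, we conclude that $\alpha_f(x)=\mu$.
\end{proof}

\subsection{Maps with one contracting multiplier}

An orbit may lose height in two ways when it visits the closed set of Lemma \ref{lem:turn}. The visit may start a long decreasing segment, or the height may collapse in a single step. We exclude these in turn.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
The hypothesis says that $\delta_{N-2}\,\mu_N=\delta_N/\mu_p<1$. Fix $\rho>\delta_{N-2}$ and $\beta'>\mu_N$ with $\rho\beta'<1$. For $\beta\in(1,\mu_p)$, the interval $[\beta',\beta]$ is a gap. We denote by $Z_\beta$ the closed set attached to it.

\medskip\noindent\emph{Step 1. For each $\beta\in(1,\mu_p)$ there is $c>0$, independent of $x$, such that}
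\begin{equation}\label{eq:grow}
h(x_b)\geq c\beta^{b-a}h(x_a)\quad\text{for all large }a\leq b\text{ with }x_a,\dots,x_b\notin Z_\beta .
\end{equation}

Let $C$ be as in Lemma \ref{lem:turn}. If the orbit meets $Z_\beta$ finitely often, then a tail of it is an infinite run. Its turning point is finite because $\beta'<1$, so \eqref{eq:grow} holds with $c=1/C$.

Assume that the orbit meets $Z_\beta$ infinitely often. For large $a$, the segment $x_a,\dots,x_b$ is then part of a run $z_0,\dots,z_l$ whose first point has large height and lies in the closure $Y$ of $f(Z_\beta\setminus I(f))$. Choose $j_1$ with $C(\rho\beta')^{j_1}\leq1/2$. Since $\delta_0<\dots<\delta_{N-1}$, Lemma \ref{lem:strata}(1) applies to $Y$ and gives $J$ and $t$. If the turning point satisfied $v\geq J$, then for some $j\in[j_1,J]$ we would have
\[
h(z_0)\leq\rho^jh(z_j)+t\leq C(\rho\beta')^jh(z_0)+t\leq\tfrac12h(z_0)+t.
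\]
This is false when $h(z_0)>2t$. Hence $v<J$, and \eqref{eq:grow} follows.

\medskip\noindent\emph{Step 2. Let $V\subset X$ be a prime divisor whose image under $f$ has dimension $N-2$. There are $\kappa>0$ and a dense open subset $V^\circ\subset V$, independent of $x$, such that $h(x_{n+1})\geq\kappa h(x_n)$ for all large $n$ with $x_n\in V^\circ$.}

\smallskip
Fix $\delta_N<\sigma<\beta<\mu_p$, put $Z=Z_\beta$, and let $c$ be as in Step 1. Let $\Omega_k$ be the open set of points $z$ such that $f$ is defined at $z,f(z),\dots,f^{k-1}(z)$.

Suppose that $f^k$ maps a scheme point $\xi\in Z\cap\Omega_k$ to the generic point of $V$. For dimension reasons, $\xi$ is the generic point of a component of $Z$. Moreover $\xi$ determines $k$, since the dimension drops at the next step and can never increase. So there is $k_0\geq1$ such that, for every $k\geq k_0$, the constructible set $f^k(Z\cap\Omega_k)$ misses a dense open subset of $V$.

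Consider the preimage of $V$ under $f^{k_0}$ in $\Omega_{k_0}$. Let $W$ range over the closures of its finitely many components which dominate $V$. Each $W$ is a prime divisor, and the map
\[
\phi=f^{k_0+1}|_W\colon W\dashrightarrow T=\overline{f(V)}
\]
has general fibres of dimension one. Apply Lemma \ref{lem:back} with $r=1$, with $L=H|_T$, and with $\sigma$ in place of $\rho$. We use the same $j$ and $t$ for all $W$, and we take $j$ so large that $\sigma^j\leq c\beta^j/2$. We obtain dense open subsets $W^\circ\subset W$.

Choose $V^\circ$ disjoint from the following sets, none of which contains a dense subset of $V$:
\begin{itemize}
\item the images under $f^{k_0}$ of the components which do not dominate $V$;
\item the sets $f^{k_0}((W\setminus W^\circ)\cap\Omega_{k_0})$;
\item the sets $f^k(Z\cap\Omega_k)$ for $k_0\leq k\leq k_0+j$.
\end{itemize}
Let $n$ be large with $x_n\in V^\circ$, and put $b=n-k_0$. Then $x_b$ lies in some $W^\circ$, and $x_{b-j},\dots,x_b\notin Z$. In particular $x_{b-j}\in U_j$. Lemma \ref{lem:back} and \eqref{eq:grow} give
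\[
h(x_b)\leq\sigma^jh(x_{b-j})+t\,h(x_{n+1})\leq\tfrac12h(x_b)+t\,h(x_{n+1}).
\]
By Lemma \ref{lem:step}(1), it follows that $h(x_n)\leq C_1^{k_0}h(x_b)\leq2tC_1^{k_0}h(x_{n+1})$.

\medskip\noindent\emph{Step 3. Conclusion.}

\smallskip
Call a subvariety $V\not\subset I(f)$ \emph{exceptional} if its image has dimension less than $\dim V$ and at most $N-3$. A subvariety $V\not\subset I(f)$ which is not exceptional is covered by Lemma \ref{lem:step}(2) or by Step 2. By Noetherian induction, there are $\kappa>0$ and finitely many exceptional subvarieties $V_1,\dots,V_m$, all independent of $x$, such that
\[
h(x_{n+1})\geq\kappa h(x_n)\quad\text{for all large $n$ with }x_n\notin V_1\cup\dots\cup V_m .
\]
Let $B'$ be the union of the closures of their images. It has codimension at least three.

If $x_n$ lies in some $V_k$, then $x_{n+1}\in B'$, and $f$ is not quasi-finite at $x_n$. Under either hypothesis of the theorem, this happens for only finitely many $n$. Lemma \ref{lem:patch}(1) and \eqref{eq:grow} now give $\underline\alpha_f(x)\geq\beta$ for every $\beta\in(1,\mu_p)$.
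\end{proof}

\subsection{Birational maps}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $f$ is birational, we have $\delta_N=1<\mu_p$ and $p<N$.

Suppose first that $p=N-1$ and $f^*\omega=\lambda\omega$, where $\omega$ is a non-zero rational $N$-form and $\lambda\in\qb^\times$. If $\omega$ is regular at $x_{n+1}$, then it is regular at $x_n$. As the orbit is Zariski dense, $\omega$ is therefore regular at every $x_n$, and it is non-zero at some $x_n$. If $\omega$ is non-zero at $x_n$, then $f$ is \'etale at $x_n$ and $\omega$ is non-zero at $x_{n+1}$. So $f$ is \'etale at $x_n$ for all large $n$, and Theorem \ref{thm:C}(2) applies.

Now let $N=3$. If $p=2$, then the set $B'$ is finite, and Theorem \ref{thm:C}(2) applies again.

It remains to treat $p=1$. Take $\mu_2<\beta'<1$ and $\delta_2<\rho<\beta<\delta_1$, and let $Z$ and $C$ be attached to the gap $[\beta',\beta]$. Choose $j_1$ with $C^2\beta(\rho/\beta)^{j_1}\leq1/2$, and let $J$ and $t$ be given by Lemma \ref{lem:strata}(2) for $Y=Z$. Suppose that the orbit meets $Z$ infinitely often. Then every late segment outside $Z$ is part of a run $z_0,\dots,z_l$ with $y=f(z_l)\in Z$. If $l-v\geq J$, then for some $j\in[j_1,J]$ we would have
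\[
h(y)\leq\rho^jh(z_{l+1-j})+t\leq C^2\beta(\rho/\beta)^jh(y)+t\leq\tfrac12h(y)+t,
\]
which is false when $h(y)>2t$. So $l-v<J$, and Lemma \ref{lem:patch}(2) gives $\overline\alpha_f(x)\leq\beta'<1$, which is absurd. Hence a tail of the orbit is an infinite run. Its turning point is finite, so $\underline\alpha_f(x)\geq\beta$. Letting $\beta\to\delta_1$ completes the proof.
\end{proof}

\end{document}
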